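\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\numberwithin{equation}{section}

\def\bp{\bar\partial}
\def\J{J_\infty}
\def\q{/\!\!/}
\def\Z{\mathbb Z}
\def\cA{\mathcal A}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cI{\mathcal I}
\def\cO{\mathcal O}
\def\cR{\mathcal R}
\def\R{\mathfrak R}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ini}{in}

\begin{document}
\pagestyle{plain}

\title{Invariant theory for arc spaces: matrices, vectors and covectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an algebraically closed field of any characteristic, we prove first and second fundamental theorems for the arc group of $GL_h$ acting on one matrix together with any number of vectors and covectors, and more generally for framed cyclic quivers. This extends the fundamental theorems of Linshaw and Song, in which there is no matrix. We also show that both theorems fail for two matrices once $h$ is large. Consequently, among strongly connected quivers with an arrow, only the oriented cycles have quotients that commute with arc spaces in all dimensions.
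\end{abstract}

\maketitle

\section{Introduction}

\subsection{Classical invariant theory}
Throughout, $K$ is an algebraically closed field of arbitrary characteristic. Let $W=K^h$, and let $G=GL_h(K)$ act on
$$V_d=\End(W)^{\oplus d}\oplus W^{\oplus p}\oplus (W^*)^{\oplus q}.$$
A point of $V_d$ consists of $d$ matrices, vectors $a_1,\dots,a_p$ and covectors $b_1,\dots,b_q$. The first fundamental theorem (FFT) says that $K[V_d]^G$ is generated by the functions $b_jMa_i$ and the coefficients of the characteristic polynomial of $M$, where $M$ runs over the words in the matrices. The second fundamental theorem (SFT) gives the relations. For $d=0$ these are theorems of Weyl \cite{W} and of De Concini and Procesi \cite{DCP}. For $d>0$ they go back to Procesi and Razmyslov \cite{P,R} in characteristic zero, and to Donkin and Zubkov \cite{D1,Z} in general.

More generally, a \emph{framed quiver} has a space $W_v=K^{h_v}$ at each vertex $v$. A point of its representation space consists of a linear map for each arrow, together with $p_v$ vectors and $q_v$ covectors at each vertex, and the group is $\prod_vGL(W_v)$. Its invariants have a similar description \cite{LP,D2}.

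\subsection{Arc spaces}
For an affine variety $X$, the arc space $\J(X)$ represents the functor $A\mapsto X(A[[t]])$. Evaluating $f\in K[X]$ on the universal arc gives a series
$$f(t)=\sum_{k\geq0}(\bp^kf)\,t^k,$$
and the \emph{normalized derivatives} $\bp^kf$, also written $f^{(k)}$, generate $K[\J(X)]$. If a reductive group $G$ acts on $X$, then $\J(G)$ acts on $\J(X)$, and there is a natural homomorphism
$$\phi_X:K[\J(X\q G)]\longrightarrow K[\J(X)]^{\J(G)}.$$
Surjectivity of $\phi_X$ is the FFT for arcs: all invariants are generated by derivatives of classical invariants. Injectivity is the SFT for arcs: all relations among these are generated by derivatives of classical relations.

\begin{thm}[Linshaw--Song \cite{LS1}]\label{thm:LS}
For all $h,p,q$, the map $\phi_{V_0}$ is an isomorphism. The invariant ring is generated by the elements $\bp^k(b_ja_i)$, and the relations are generated by the normalized derivatives of the $(h+1)$-minors of the matrix $(b_ja_i)$.
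\end{thm}

Vector invariants of other classical groups are treated in \cite{LS2,LS3} for $Sp_h$ and $SL_h$, and in \cite{N} for $SO_h(\mathbb C)$. For a single matrix with $p=q=0$ over $\mathbb C$, the map $\phi$ is an isomorphism by \cite{RT,EF}. Linshaw, Schwarz and Song \cite{LSS} give criteria over $\mathbb C$ when the quotient is smooth or a complete intersection, and show that $\phi$ need not be injective or surjective for general groups. The natural remaining question for $GL_h$ is whether Theorem \ref{thm:LS} extends to $V_d$, as the classical theorems do. We show that it extends for all $h,p,q$ exactly when $d\leq1$.

\subsection{One matrix}
Let $d=1$ and call the matrix $x$. Define invariants $\sigma_n$ and series $\sigma(\tau)$, $X_{ij}(\tau)$ by
$$\sigma(\tau)=\det(1+\tau x)=1+\sum_{n\geq1}\sigma_n\tau^n,\qquad X_{ij}(\tau)=\sum_{n\geq0}(-\tau)^n\,b_jx^na_i.$$

\begin{thm}\label{thm:main}
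Let $h\geq1$ and $p,q\geq0$ be arbitrary.
\begin{enumerate}
\item The ring $K[\J(V_1)]^{\J(GL_h(K))}$ is generated by the elements $\bp^k\sigma_n$ and $\bp^k(b_jx^na_i)$.
\item The ideal of relations among them is generated by
\begin{equation}\label{eq:rel}
\bp^k\,[\tau^m]\Big(\sigma(\tau)\det\big(X_{ij}(\tau)\big)_{i\in I,\,j\in J}\Big),
\end{equation}
where $k,m\geq0$, $I\subset\{1,\dots,p\}$, $J\subset\{1,\dots,q\}$, $|I|=|J|$ and $m+|I|>h$. Here $[\tau^m]$ denotes the coefficient of $\tau^m$.
\item The map $\phi_{V_1}$ is an isomorphism.
\end{enumerate}
\end{thm}

The relations with $|I|\leq1$ eliminate the generators $\bp^k\sigma_n$ with $n>h$ and $\bp^k(b_jx^na_i)$ with $n\geq h$. Taking degree zero in $x$ recovers Theorem \ref{thm:LS}, which our proof does not use. Theorem \ref{thm:main} is the one-vertex case of the following result, whose generators and relations are given in Theorem \ref{thm:pres}.

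\begin{thm}\label{thm:cyclic}
Let $V$ be the representation space of an oriented cycle, with arbitrary dimensions and arbitrary framing. Then $\phi_V$ is an isomorphism, so that
$$\J(V)\q\J(G)\cong\J(V\q G).$$
In particular, $K[\J(V\q G)]$ is an integrally closed domain.
\end{thm}

\subsection{Several matrices}
With a second matrix, both fundamental theorems break down.

\begin{thm}\label{thm:neg}
Let $d\geq2$. In every characteristic, $\phi_{V_d}$ fails as indicated whenever $h$ is at least the number in the table.
$$\begin{array}{l|ccc}
&d=2&d=3&d\geq4\\ \hline
\text{not injective, if $p,q\geq2$}&3&2&2\\
\text{not injective, for all $p,q\geq0$}&6&3&3\\
\text{not surjective, if $p,q\geq3$}&6&5&4\\
\text{not surjective, for all $p,q\geq0$}&11&8&5
\end{array}$$
\end{thm}

Thus the arc space analogue of the Procesi--Razmyslov theorem is false, already for two matrices and no vectors.

\begin{cor}\label{cor:quiver}
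For a strongly connected quiver $\Gamma$ with at least one arrow, the following are equivalent.
\begin{enumerate}
\item $\Gamma$ is an oriented cycle.
\item $\phi$ is an isomorphism for all dimensions and all framings.
\item $\phi$ is surjective for all dimensions, with no framing.
\item $\phi$ is injective for all dimensions, with no framing.
\end{enumerate}
\end{cor}

For $h=1$ the group acts trivially on the matrices. Hence, for $(h,d)\neq(2,2)$, the map $\phi_{V_d}$ is an isomorphism for all $p,q$ if and only if $h=1$ or $d\leq1$. We have not decided the case $h=d=2$, and we do not claim that the last three rows of the table are optimal.

\subsection{Toric degenerations}
Theorem \ref{thm:LS} is proved in \cite{LS1} by constructing a standard monomial basis. We do not construct such a basis for the arc invariants. Instead we determine their initial algebra (Theorem \ref{thm:initial}). The classical invariant ring degenerates to the Hibi ring \cite{H} of a poset drawn on a cylinder; for one vertex this is closely related to the degeneration of the quantum Grassmannian in \cite{SS}. We show that the initial form of an arc invariant has no pole along any toric divisor. This reduces the problem to the reducedness of a scheme of nested monic polynomials.

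Several ideas come from earlier work. The localization in Lemma \ref{lem:local} and the enlargement of the framing are taken from \cite{LS1}. Arcs over toric degenerations of flag varieties appear in \cite{M}, and symmetric polynomials are used to study arcs of toric varieties in \cite{DFMM}. When the poset is a Young diagram, the nested schemes are the double nested Hilbert schemes of a line, shown to be reduced in characteristic zero in \cite{GLMRS}. Our argument on the cylinder adapts the annular evaluation algorithm of Queffelec and Rose \cite{QR}.

\section{Columns and patterns}\label{sec:col}

Fix $r\geq1$ and integers $h_v\geq1$, $p_v,q_v\geq0$ for $v\in\Z/r\Z$. In Sections \ref{sec:col}--\ref{sec:app}, $G=\prod_vGL(W_v)$ and $V$ is the space of tuples
$$x_v\in\Hom(W_v,W_{v+1}),\qquad a_{v,i}\in W_v\ \ (i\leq p_v),\qquad b_{v,j}\in W_v^*\ \ (j\leq q_v).$$
We write $Z=V\q G$ and $\cI=K[\J(V)]^{\J(G)}$, and we let $\cA\subset\cI$ be the image of $\phi_V$.

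\subsection{Generators}
A \emph{column} is a tuple $c=(I_v,J_v,m_v)_v$, with $I_v\subset\{1,\dots,p_v\}$, $J_v\subset\{1,\dots,q_v\}$ and $m_v\geq0$, such that
$$m_{v-1}+|I_v|=m_v+|J_v|=:n_v\quad\text{for all }v.$$
It is \emph{admissible} if $n_v\leq h_v$ for all $v$.

Regard $x=\sum x_v$ as an endomorphism of $\bigoplus W_v$. Let $a_I$ and $b_J$ be the matrices formed by the vectors and covectors selected by the sets $I_v$ and $J_v$. Define $P_c\in K[Z]$ to be the component of degree $m_v$ in each $x_v$ of
\begin{equation}\label{eq:P}
\det\begin{pmatrix}1+x&a_I\\-b_J&0\end{pmatrix}=\det(1+x)\,\det\big(b_J(1+x)^{-1}a_I\big).
\end{equation}
Each term of $P_c$ takes an entry of $x_{v-1}$ or of $a_I$ from exactly $n_v$ rows belonging to $W_v$. Hence $P_c=0$ unless $c$ is admissible.

\subsection{Ordering}
Let $S\subset V$ be the subspace on which every matrix $x_v$ is diagonal. Its coordinates are the diagonal entries $x_{v,l}$, for $l\leq\min(h_v,h_{v+1})$, and the entries $a_{v,i,l}$, $b_{v,j,l}$, for $l\leq h_v$. Put
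$$w(x_{v,l})=\frac2l,\qquad w(a_{v,i,l})=\frac1{(i+1)l},\qquad w(b_{v,j,l})=\frac1{(j+1)l},$$
and give every derivative of a coordinate the same value as the coordinate. For nonzero $f\in K[\J(S)]$, let $w(f)$ be the top degree of $f$ in this grading, and let $\ini f$ be the top component. Both notions extend to the fraction field $\cF$ of $K[\J(S)]$, and $w$ takes values in a discrete subgroup of $\mathbb Q$. For functions on $V$ or $\J(V)$, they refer to the restriction to $S$ or $\J(S)$.

The homomorphism $f\mapsto f(t)$ extends to $K(S)\to\cF[[t]]$, and $w(\bp^kf)\leq w(f)$ for $f\in K(S)$. Applying this to $f-\ini f$ gives
\begin{equation}\label{eq:inder}
\ini(\bp^kf)=\bp^k(\ini f)\quad\text{whenever the right side is nonzero.}
\end{equation}

\begin{lemma}\label{lem:inP}
Let $c$ be admissible, with $I_v=\{i_1<i_2<\cdots\}$ and $J_v=\{j_1<j_2<\cdots\}$. Then $\ini P_c=\pm y^c$, where
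$$y^c=\prod_v\Big(\prod_{l\leq m_v}x_{v,l}\ \prod_{\nu}a_{v,i_\nu,m_{v-1}+\nu}\ \prod_\nu b_{v,j_\nu,m_v+\nu}\Big).$$
\end{lemma}

\begin{proof}
A term of $P_c|_S$ is given by the sets $M_v$ of the $m_v$ indices $l$ for which $x_{v,l}$ occurs, together with injections $f_v:I_v\to\{1,\dots,h_v\}$ and $g_v:J_v\to\{1,\dots,h_v\}$ such that $M_{v-1}\sqcup f_v(I_v)=M_v\sqcup g_v(J_v)$. Distinct choices give distinct monomials, with coefficient $\pm1$. The value of $w$ on such a monomial is
$$\sum_v\Big(\sum_{l\in M_{v-1}}\frac1l+\sum_{i\in I_v}\frac1{(i+1)f_v(i)}\Big)+\sum_v\Big(\sum_{l\in M_v}\frac1l+\sum_{j\in J_v}\frac1{(j+1)g_v(j)}\Big).$$
By the rearrangement inequality, each bracket has a unique maximizer, and $y^c$ maximizes all of them.
\end{proof}

\subsection{Patterns}
Call the framing \emph{large} if $p_v,q_v\geq2h_v$ for all $v$. We assume this for the rest of the section.

Place \emph{steps} around a circle, taking the vertices in cyclic order and using for $v$ the steps
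$$a_{v,1},\dots,a_{v,p_v},\ b_{v,q_v},\dots,b_{v,1}.$$
Between consecutive steps there is a \emph{position}. A \emph{pattern} $\pi$ assigns a partition $(\pi(s,1)\geq\pi(s,2)\geq\cdots)$ to each position $s$, subject to two conditions. First, the partition grows by a horizontal strip at each $a$-step and shrinks by a horizontal strip at each $b$-step. If $s^-$ and $s^+$ denote the smaller and the larger end of a step, this means that
\begin{equation}\label{eq:interlace}
\pi(s^+,l)\geq\pi(s^-,l)\geq\pi(s^+,l+1)\qquad(l\geq1).
\end{equation}
Second, the partition $\mu^v$ following $a_{v,p_v}$ has at most $h_v$ parts.

Let $\lambda^v$ be the partition following $b_{v,1}$. Define a monomial $y^\pi$ on $S$ as follows. The exponent of $x_{v,l}$ is $\lambda^v_l$, and the exponent of $a_{v,i,l}$ or $b_{v,j,l}$ is $\pi(s^+,l)-\pi(s^-,l)$ for the corresponding step. Clearly $y^\pi$ determines $\pi$.

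The patterns with values in $\{0,1\}$ are identified with the admissible columns, and the two meanings of $y^c$ agree. Every pattern $\pi$ is the sum of the columns $c_1,c_2,\dots$, where $c_j$ is the indicator function of $\{\pi\geq j\}$. Put $P^\pi=\prod_jP_{c_j}$, and let $\cH$ be the algebra spanned by the $y^\pi$.

\begin{lemma}\label{lem:classical}
The elements $P^\pi$ form a basis of $K[Z]$. Hence restriction to $S$ is injective on $K[Z]$, and the initial forms of elements of $K[Z]$ span $\cH$.
\end{lemma}

\begin{proof}
The initial forms $\pm y^\pi$ of the $P^\pi$ are distinct, so it suffices to count dimensions in each degree. In characteristic zero, Cauchy's formula writes $K[V]$ as the sum, over tuples of partitions $(\lambda^v)$, of
$$\bigotimes_v\Big(\mathbb S_{\lambda^{v-1}}W_v\otimes\Sym(W_v)^{\otimes p_v}\Big)^*\otimes\Big(\mathbb S_{\lambda^v}W_v\otimes\Sym(W_v)^{\otimes q_v}\Big),$$
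where the dual is the graded dual. By Pieri's rule and Schur's lemma, the invariants of a given degree are counted by the patterns for which $y^\pi$ has that degree.

In any characteristic, each graded piece of $K[V]$ has a good filtration, by the Cauchy filtration \cite{ABW} and the tensor product theorem \cite[II.4.21]{J}. The dimension of the invariants of such a module depends only on its character \cite[II.4.16]{J}. So the count is the same.
\end{proof}

\subsection{The poset}
Let $\Pi$ be the set of pairs $(s,l)$ at which some pattern is nonzero, and let $N=|\Pi|$. The inequalities \eqref{eq:interlace} generate a partial order on $\Pi$. Indeed, a cycle of inequalities would keep $l$ fixed and go around the circle, which is impossible because there are steps of both kinds. Adjoin a least element $\hat0$, and extend every $\pi\in\Z^\Pi$ by $\pi(\hat0)=0$. The patterns are then exactly the order preserving elements of $\Z^\Pi$. By Lemma \ref{lem:classical}, $\dim Z=\dim\cH=N$.

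The definition of $y^\pi$ makes sense for every $\pi\in\Z^\Pi$, and $\pi$ is an integral linear function of the exponents of $y^\pi$. Hence, if $\pi_1,\dots,\pi_N$ is a basis of $\Z^\Pi$, the $y^{\pi_i}$ are part of a system of coordinates on the torus of $S$. In particular,
\begin{equation}\label{eq:indep}
\text{the elements $\bp^ky^{\pi_i}$ $(1\leq i\leq N,\ k\geq0)$ are algebraically independent.}
\end{equation}
Let $T$ be the torus with characters $y^\pi$. We regard $K[\J(T)]$ as a subring of $\cF$.

Let $\cE$ be the set of covering pairs $e=(e^-<e^+)$ of $\Pi\cup\{\hat0\}$, and put $\alpha_e(\pi)=\pi(e^+)-\pi(e^-)$. For each $e$ there is a pattern $\pi_e$ with
\begin{equation}\label{eq:facet}
\alpha_e(\pi_e)=0,\qquad\alpha_{e'}(\pi_e)>0\quad(e'\neq e).
\end{equation}
To obtain it, identify $e^-$ with $e^+$ and take a strictly increasing function on the resulting poset that vanishes at $\hat0$.

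Introduce variables $\xi_e$ for $e\in\cE$. The rule $y^\pi\mapsto\prod_e\xi_e^{\alpha_e(\pi)}$ extends to a homomorphism
$$\iota:K[\J(T)]\longrightarrow K[\xi_e^{(k)},\xi_e^{-1}\mid e\in\cE,\ k\geq0]$$
compatible with the $\bp^k$. It is injective, since $\pi\mapsto(\alpha_e(\pi))_e$ is a split injection of lattices. The next lemma is proved in Section \ref{sec:toric}.

\begin{lemma}\label{lem:toric}
Let $F\in K[\J(T)]$. If $\iota(F)$ is a polynomial in the $\xi_e^{(k)}$, then $F$ is a polynomial in the elements $\bp^ky^c$ with $c$ admissible.
\end{lemma}

\section{The initial algebra}

\subsection{Localization}
For a large framing, set
$$\Delta=\prod_v\det(b_{v,j}a_{v,i})_{1\leq i,j\leq h_v},\qquad\Delta'=\prod_v\det(b_{v,j}a_{v,i})_{h_v<i,j\leq2h_v}.$$
Up to sign, both are of the form $P_c$, so their initial forms are monomials.

\begin{lemma}\label{lem:local}
Suppose that the framing is large. Then $\cI_\Delta=\cA_\Delta$ and $\cI_{\Delta'}=\cA_{\Delta'}$. Moreover, restriction to $\J(S)$ is injective on $\cI$.
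\end{lemma}

\begin{proof}
Let $H\subset V_\Delta$ be the locus on which $a_{v,1},\dots,a_{v,h_v}$ is the standard basis of $W_v$ for every $v$. It is open in an affine space, and $G\times H\to V_\Delta$ is an isomorphism. Thus $H\cong Z_\Delta$ and $\J(V_\Delta)\cong\J(G)\times\J(H)$. It follows that $\cI_\Delta=K[\J(H)]=\cA_\Delta$. The same argument applies to $\Delta'$.

Since $\Delta|_S\neq0$, restriction defines a map $K[\J(H)]\to\cF$. The indicator functions of the sets $\{u'\in\Pi\mid u'\geq u\}$, for $u\in\Pi$, are columns $c_u$ that form a basis of $\Z^\Pi$. By \eqref{eq:inder} and \eqref{eq:indep}, the restrictions of the $\bp^kP_{c_u}$ are algebraically independent. The coordinate ring of the space of $m$-jets of $H$ is a domain of dimension $(m+1)N$, and its image in $\cF$ has transcendence degree at least $(m+1)N$. So the map is injective on it, for every $m$.
\end{proof}

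\begin{lemma}\label{lem:approx}
Suppose that the framing is large. If $0\neq f\in\cA$, then $\ini f\in K[\J(T)]$, and $\iota(\ini f)$ is a polynomial.
\end{lemma}

\begin{proof}
Fix $e\in\cE$. By \eqref{eq:facet}, the ring $\cH_e=\cH[1/y^{\pi_e}]$ is spanned by the $y^\pi$ with $\alpha_e(\pi)\geq0$. Choose a basis of $\Z^\Pi$ on which $\alpha_e$ takes the values $1,0,\dots,0$, and let $\eta_1,\dots,\eta_N$ be the corresponding monomials. Then
$$\cH_e=K[\eta_1,\eta_2^{\pm1},\dots,\eta_N^{\pm1}].$$

Let $\cR\subset K(S)$ be the ring of fractions $g/g'$ with $g,g'\in K[Z]$ and $\ini g'$ a unit of $\cH_e$. By Lemma \ref{lem:classical}, initial forms of elements of $\cR$ lie in $\cH_e$, and every monomial of $\cH_e$ is such an initial form. Choose $g_i\in\cR$ with $\ini g_i=\eta_i$. Then $g_2,\dots,g_N$ are units of $\cR$, so
$$\cR'=K[g_1,g_2^{\pm1},\dots,g_N^{\pm1}]\subset\cR.$$
Every nonzero element of $\cR$ has the same initial form as some element of $\cR'$. Subtracting repeatedly, we find for each $g\in\cR$ elements $g'\in\cR'$ with $w(g-g')$ arbitrarily negative.

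Now $f$ is a polynomial in finitely many elements $\bp^kg$ with $g\in K[Z]$. Replace each $g$ by a sufficiently close $g'\in\cR'$. Since $\bp^k$ does not increase $w$, we obtain
$$f'\in K[\bp^kg_i\mid i\leq N,\ k\geq0][g_2^{-1},\dots,g_N^{-1}]$$
with $w(f-f')<w(f)$, so that $\ini f=\ini f'$. The initial forms $\bp^k\eta_i$ of the $\bp^kg_i$ are algebraically independent. Therefore
$$\ini f'\in K[\bp^k\eta_i\mid i\leq N,\ k\geq0][\eta_2^{-1},\dots,\eta_N^{-1}].$$
This ring lies in $K[\J(T)]$, and its image under $\iota$ has no pole along $\xi_e=0$. As $e$ was arbitrary, the lemma follows.
\end{proof}

\begin{thm}\label{thm:initial}
For any framing, restriction to $\J(S)$ is injective on $\cI$, and the initial form of each nonzero $f\in\cI$ is a polynomial in the elements $\bp^ky^c$ with $c$ admissible.
\end{thm}

\begin{proof}
Suppose first that the framing is large. By Lemma \ref{lem:local}, $\Delta^nf\in\cA$ for some $n$. Since $\ini\Delta$ is a monomial, Lemma \ref{lem:approx} shows that $F=\ini f$ lies in $K[\J(T)]$. By Lemma \ref{lem:toric}, it remains to show that $\iota(F)$ has no pole along $\xi_e=0$, for each $e\in\cE$.

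The polynomials $\Delta$ and $\Delta'$ involve disjoint sets of variables, so they are coprime in $K[V]$. Hence they form a regular sequence in $K[Z]$. Let $\mathfrak a\subset K[Z]$ be the ideal that they generate, and let $\ini\mathfrak a\subset\cH$ be the span of its initial forms. The rings $K[Z]/\mathfrak a$ and $\cH/\ini\mathfrak a$ have the same Hilbert function, so both have dimension $N-2$.

Let $\mathfrak p_e\subset\cH$ be the ideal spanned by the $y^\pi$ with $\alpha_e(\pi)>0$. By \eqref{eq:facet}, $\cH/\mathfrak p_e$ has dimension $N-1$. Thus there is $\delta\in\mathfrak a$ with $\ini\delta\notin\mathfrak p_e$, which means that the polynomial $\iota(\ini\delta)$ is not divisible by $\xi_e$. By Lemma \ref{lem:local}, $\delta^nf\in\cA$ for large $n$. By Lemma \ref{lem:approx}, $\iota(\ini\delta)^n\iota(F)$ is a polynomial. Hence $\iota(F)$ has no pole along $\xi_e=0$.

For an arbitrary framing, add vectors and covectors to make it large, and regard $f$ as an invariant that does not depend on them. Write $\ini f$ as a linear combination of products of the $\bp^ky^c$. Each product is homogeneous in each vector and each covector, so we may discard the products that involve the new ones.
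\end{proof}

\section{Application}\label{sec:app}

The framing is now arbitrary. Given $\tilde h_v\geq h_v$, let $\tilde V$, $\tilde S$, $\tilde\cI$ and $\tilde P_c$ be defined using the dimensions $\tilde h_v$ and the same framing. Extension by zero embeds $V$ in $\tilde V$, and $\tilde P_c$ restricts to $P_c$. The word ``admissible'' will always refer to $V$.

\begin{lemma}\label{lem:subduct}
The ring $\cI$ is generated by the $\bp^kP_c$. The kernel of the restriction map $\tilde\cI\to\cI$ is generated by the $\bp^k\tilde P_c$ with $c$ not admissible.
\end{lemma}

\begin{proof}
Let $0\neq f\in\cI$. By Theorem \ref{thm:initial}, $\ini f$ is a linear combination of products $\prod_j\bp^{k_j}y^{c_j}$. Give each coordinate of $S$, together with its derivatives, a separate degree. Each product is homogeneous for this multigrading, so we may assume that its multidegree occurs in $\ini f$. Subtracting the corresponding combination of the products $\prod_j\bp^{k_j}P_{c_j}$ lowers $w(f)$. As $w$ is discrete and nonnegative on polynomials, the process stops. This proves the first statement.

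Now run the same process on an element $f$ of the kernel of $\tilde\cI\to\cI$. Every monomial of $f|_{\J(\tilde S)}$ involves a coordinate that vanishes on $S$. Hence every product that we use has a factor $\bp^ky^c$ with $c$ not admissible. So the element subtracted lies in the stated ideal. This ideal is contained in the kernel, and the process continues inside the kernel.
\end{proof}

\subsection{Generators and relations}
For $n\geq1$, let $\sigma_n$ be the component of $\det(1+x)$ of degree $n$ in each $x_v$. For $\gamma=(v,i,n,j)$ with $n\geq0$, $i\leq p_v$ and $j\leq q_{v+n}$, let
$$X_\gamma=b_{v+n,j}\,x_{v+n-1}\cdots x_v\,a_{v,i}.$$
Let $\R$ be the polynomial ring on symbols $\sigma_n^{(k)}$ and $X_\gamma^{(k)}$, graded by the degrees of the corresponding functions. For every column $c$, the right side of \eqref{eq:P} defines a polynomial $\hat P_c$ in the symbols $\sigma_n^{(0)}$ and $X_\gamma^{(0)}$. It does not depend on the dimensions $h_v$, and it evaluates to $P_c$.

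\begin{thm}\label{thm:pres}
The natural map $\R\to\cI$ is surjective. Its kernel is generated by the elements $\bp^k\hat P_c$, where $k\geq0$ and $c$ is not admissible.
\end{thm}

\begin{proof}
Surjectivity follows from Lemma \ref{lem:subduct}, and the stated elements lie in the kernel.

Fix $D$. We claim that $\R\to\tilde\cI$ is injective in degree $D$ when all $\tilde h_v$ are large. It suffices to show that the map from $\tilde V$ to affine space given by the $\sigma_n$ and $X_\gamma$ of degree at most $D$ has a section. We build one as a direct sum of representations.

For each such $\gamma=(v,i,n,j)$, take a summand with basis $e_0\mapsto e_1\mapsto\cdots\mapsto e_n\mapsto0$, where $e_0$ lies at $v$. In this summand put $a_{v,i}=e_0$, let $b_{v+n,j}$ be an arbitrary multiple of $e_n^*$, and set the other vectors and covectors to zero. It contributes an arbitrary value to $X_\gamma$, and nothing to the other generators. Take one more summand, with $K^D$ at every vertex, in which one arrow is a companion matrix, the other arrows are identities, and the vectors and covectors are zero. It gives arbitrary values to $\sigma_1,\dots,\sigma_D$. This proves the claim.

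Let $f\in\R$ be homogeneous of degree $D$ and map to zero in $\cI$. By Lemma \ref{lem:subduct} and the surjectivity of $\R\to\tilde\cI$, there is an element $g$ of degree $D$ in the stated ideal with the same image as $f$ in $\tilde\cI$. By the claim, $f=g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cyclic}]
The map in Theorem \ref{thm:pres} factors as $\R\to K[\J(Z)]\to\cI$, where the second map is $\phi_V$. Thus $\phi_V$ is surjective. The first map is surjective, because the weight-zero part of Theorem \ref{thm:pres}, in which no derivatives occur, shows that the $\sigma_n$ and $X_\gamma$ generate $K[Z]$. It also kills $\bp^k\hat P_c$ for $c$ not admissible, because $P_c=0$ in $K[Z]$. Hence $\phi_V$ is injective. Finally, the invariants of a group acting on a polynomial ring form an integrally closed domain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $r=1$. A column is then a triple $(I,J,m)$ with $|I|=|J|$, it is admissible when $m+|I|\leq h$, and $\bp^k\hat P_c$ is \eqref{eq:rel}. Apply Theorems \ref{thm:pres} and \ref{thm:cyclic}.
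\end{proof}

\section{Several matrices}

\subsection{Slices}
In this subsection, fix one of the two properties ``injective'' and ``surjective''. Call an affine $G$-variety $X$ \emph{good} if $\phi_X$ has this property. Over $\mathbb C$, statements like the following are used in \cite[Section 3]{LSS}.

\begin{lemma}\label{lem:transfer}
\begin{enumerate}
\item An equivariant retract of a good variety is good.
\item If $X$ is good and $Z'\to X\q G$ is an \'etale map of affine varieties, then $X\times_{X\q G}Z'$ is good. If the preimages of a cover of $X\q G$ by principal open sets are good, then $X$ is good.
\item Let $L\subset G$ be a reductive subgroup such that $G\to G/L$ is Zariski locally trivial. Then $G\times_LY$ is good for $G$ if and only if $Y$ is good for $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the functoriality of $\phi$. For (2), arc spaces commute with \'etale base change, and invariants commute with flat base change. So the new map is $\phi_X\otimes_{K[X\q G]}K[Z']$, which gives both assertions. For (3), the map $\J(G\times Y)\to\J(G\times_LY)$ is a locally trivial $\J(L)$-bundle. Taking the invariants of $\J(G)\times\J(L)$ in both orders identifies $\phi_{G\times_LY}$ with $\phi_Y$.
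\end{proof}

\begin{lemma}\label{lem:slice}
Suppose that $V_d$ is good, where $d\geq2$. Consider a framed quiver without loops and of total dimension at most $h$. Assume that it has at most $d-1$ arrows from any vertex to any other, and at most $p$ vectors and $q$ covectors at each vertex. Then its representation space $Y$ is good.
\end{lemma}

\begin{proof}
After adding an isolated vertex if necessary, write $W=\bigoplus W_v$ and $L=\prod GL(W_v)$. Let $C$ be the space of monic polynomials of degree $h$, and let $C'$ be the space of tuples of pairwise coprime monic polynomials of degrees $h_v$. Multiplication $C'\to C$ is \'etale. Map $V_d$ to $C$ by the characteristic polynomial of the first matrix.

A coprime factorization of this polynomial decomposes $W$ into the kernels of the factors. Hence
$$V_d\times_CC'\cong G\times_L(U\times V_{d-1}),$$
where $U$ is the set of block diagonal matrices whose blocks have pairwise coprime characteristic polynomials. By Lemma \ref{lem:transfer}, $U\times V_{d-1}$ is good for $L$. Now $U$ contains an $L$-fixed point, given by distinct scalars on the blocks, and $Y$ is a direct summand of the $L$-module $V_{d-1}$. So $Y$ is a retract of $U\times V_{d-1}$.
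\end{proof}

\subsection{Two examples}
Let $n\in\{1,2\}$. Consider the framed quiver with two spaces $W_1,W_2$ of dimension $n$ and the data
$$a_i\in W_1,\qquad x_\nu\in\Hom(W_1,W_2),\qquad b_j\in W_2^*\qquad(1\leq i,\nu,j\leq n+1).$$
We allow two modifications. First, we may turn all the $a_i$ and $b_j$ into arrows from and to a single new vertex of dimension one. Second, we may replace any arrows by paths of length two, each through its own new vertex of dimension one. We say that the resulting quivers have \emph{type $n$}. In each of them, $a_i$, $x_\nu$ and $b_j$ are defined as composites, and $X_{i\nu j}=b_jx_\nu a_i$ is an invariant. The \emph{weight} of a monomial in arc coordinates is its total number of derivatives.

\begin{lemma}\label{lem:type1}
For a quiver of type $1$, the map $\phi$ is not injective.
\end{lemma}

\begin{proof}
The group is a torus, and the classical invariants are generated by the eight monomials $X_{i\nu j}$. Their ideal of relations is homogeneous and contains no linear form. Write $\bar\nu=3-\nu$ and $\bar\jmath=3-j$, and let
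$$\Omega=\sum_{\nu,j}(-1)^{\nu+j}X^{(1)}_{1\nu j}X^{(0)}_{2\bar\nu\bar\jmath}.$$
Then
$$\phi(\Omega)=a_1a_2x_1x_2b_1b_2\sum_{\nu,j}(-1)^{\nu+j}\Big(\frac{a_1^{(1)}}{a_1}+\frac{x_\nu^{(1)}}{x_\nu}+\frac{b_j^{(1)}}{b_j}\Big)=0.$$
In the ideal of the arc space of the quotient, every element of degree two and weight one is the first derivative of a quadric. In such a derivative, $X^{(1)}_{111}X^{(0)}_{222}$ and $X^{(0)}_{111}X^{(1)}_{222}$ have the same coefficient. This fails for $\Omega$, so $\Omega$ is a nonzero element of $\ker\phi$.
\end{proof}

The next proof uses an alternation argument of the kind found in \cite[Section 3]{LSS} and \cite[Section 1]{N}.

\begin{lemma}\label{lem:type2}
For a quiver of type $2$, the map $\phi$ is not surjective.
\end{lemma}

\begin{proof}
Consider the invariants of weight two that are multilinear, that is, of degree one in each arrow, vector and covector. In every characteristic, a classical invariant of degree at most one in each of these is a linear combination of complete contractions \cite{DCP}. It is therefore a polynomial in the $X_{i\nu j}$. So the part of the image of $\phi$ that concerns us is spanned by the products
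\begin{equation}\label{eq:products}
\prod_{\nu=1}^3\bp^{k_\nu}X_{\rho(\nu),\nu,\rho'(\nu)},\qquad\rho,\rho'\in\mathfrak S_3,\quad k_1+k_2+k_3=2.
\end{equation}
This span is the image of an integer matrix, while the space of invariants is the kernel of an integer matrix. On passing to positive characteristic, the dimension of the first cannot increase and that of the second cannot decrease. We may therefore assume that $K$ has characteristic zero.

Write $[\ ,\ ]$ for the determinant of two vectors or covectors, and omit the superscript $(0)$. Put
$$\mathbf a=\sum_{\rm cyclic}[a_1,a_2]\,a_3^{(1)},\qquad\mathbf b=\sum_{\rm cyclic}[b_1,b_2]\,b_3^{(1)},$$
$$\mathbf x=\sum_{\rho\in\mathfrak S_3}\sign(\rho)\,x_{\rho(1)}\adj(x_{\rho(2)})\,x_{\rho(3)}.$$
The adjugate of a $2\times2$ matrix is linear in its entries, so $F=\mathbf b\,\mathbf x\,\mathbf a$ is multilinear of weight two.

Let an arc in $GL(W_1)\times GL(W_2)$ have constant term $(g_1,g_2)$. Three vectors in a plane satisfy $\sum_{\rm cyclic}[a_1,a_2]a_3=0$, and likewise for covectors. Hence the arc acts by
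$$\mathbf a\mapsto\det(g_1)\,g_1\mathbf a,\qquad\mathbf x\mapsto\frac{\det g_2}{\det g_1}\,g_2\mathbf xg_1^{-1},\qquad\mathbf b\mapsto\det(g_2)^{-1}\,\mathbf bg_2^{-1},$$
and so it fixes $F$. An arc with constant term $g$ at the vertex added by the first modification multiplies $\mathbf a$ by $g^{-3}$ and $\mathbf b$ by $g^3$. Arcs at the other new vertices fix the composites. Thus $F$ is invariant.

It remains to show that $F$ is not a linear combination of the products \eqref{eq:products}. A multilinear identity in the arcs $a_i,x_\nu,b_j$ can be tested on powers of $t$ times matrix units, and these factor through a one-dimensional space. So we may work with the unmodified quiver. There $F\neq0$, because $\mathbf a$ and $\mathbf b$ take arbitrary values, and $\mathbf x=3E_{12}$ at $(x_1,x_2,x_3)=(E_{11},E_{22},E_{12})$.

Let $\mathfrak S_3^3$ permute the $a_i$, the $x_\nu$ and the $b_j$ separately. Then $F$ is alternating under each factor. In any product \eqref{eq:products}, two of the $k_\nu$ are equal, since three distinct values would have sum at least three. The product is therefore fixed by a triple of transpositions, which has total sign $-1$. So the projection onto the triply alternating part kills every product \eqref{eq:products} and fixes $F$.
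\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
Put $\epsilon=\max(0,n+2-d)$. Subdividing $\epsilon$ of the arrows $x_\nu$ gives a quiver of type $n$ with at most $d-1$ parallel arrows. It has total dimension $2n+\epsilon$, with $n+1$ vectors and $n+1$ covectors.

Alternatively, make the first modification and subdivide $\epsilon$ arrows in each of the three families. This gives an unframed quiver of type $n$ with at most $d-1$ parallel arrows and total dimension $2n+1+3\epsilon$. Lemmas \ref{lem:slice}, \ref{lem:type1} and \ref{lem:type2} now give the table.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:quiver}]
Theorem \ref{thm:cyclic} shows that (1) implies (2), which implies (3) and (4).

Suppose that $\Gamma$ is not an oriented cycle. Then it has a subquiver $\Gamma'$ consisting of an oriented cycle and a directed path that meets the cycle only at its two, possibly equal, ends. Give every vertex dimension $h=11$, and suppose that the representation space of $\Gamma$ is good, in either sense. Then so is its retract, the representation space of $\Gamma'$.

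Two oriented cycles cover the arrows of $\Gamma'$. The product of their determinants is an invariant that is nonzero exactly where all arrows are invertible. Normalizing the arrows of a spanning tree to the identity identifies this locus with $G\times_{GL_h}(GL_h\times GL_h)$, where $GL_h$ acts by simultaneous conjugation. So $GL_h\times GL_h$ is good.

The open sets $\det(x+c)\det(x'+c')\neq0$, for $c,c'\in K$, cover $\End(W)^{\oplus2}$, and each is equivariantly isomorphic to $GL_h\times GL_h$. By Lemma \ref{lem:transfer}, $\End(W)^{\oplus2}$ is good. This contradicts Theorem \ref{thm:neg}.
\end{proof}

\section{Proof of Lemma \ref{lem:toric}}\label{sec:toric}

We return to the notation of Section \ref{sect:standardmonomial}. Fix a pattern $\pi$ and write $\alpha_e=\alpha_e(\pi)$. Let
$$\Lambda_\pi=\bigotimes_{e\in\cE}K[z_{e,1},\dots,z_{e,\alpha_e}]^{\mathfrak S_{\alpha_e}},\qquad D_e(t)=\prod_j(t-z_{e,j}).$$
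Thus $\Lambda_\pi$ is the polynomial ring on the coefficients of the monic polynomials $D_e$. For a saturated chain $C$ from $\hat0$ to $u\in\Pi$, the polynomial $D_C=\prod_{e\in C}D_e$ has degree $\pi(u)$. Let $\cO_\pi$ be the quotient of $\Lambda_\pi$ by the coefficients of all differences $D_C-D_{C'}$, where $C$ and $C'$ have the same endpoint.

Over any commutative ring, a monic polynomial is a nonzerodivisor. It follows that $\cO_\pi$ represents the functor of families of monic polynomials $(Q_u)_{u\in\Pi}$ such that
$$\deg Q_u=\pi(u),\qquad Q_u\mid Q_{u'}\quad\text{for }u\leq u'.$$
The following lemma is proved in Section \ref{sec:reduced}.

\begin{lemma}\label{lem:reduced}
The ring $\cO_\pi$ is reduced.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:toric}]
The ring $K[\J(T)]$ is graded by $\Z^\Pi$, with $\bp^ky^\pi$ in degree $\pi$. The map $\iota$ sends degree $\pi$ to multidegree $(\alpha_e(\pi))_e$. So we may assume that $F$ is nonzero and homogeneous of some degree $\pi$. Since $\iota(F)$ is a polynomial, $\pi$ is a pattern.

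Expand
$$\Xi=\prod_e\prod_{j=1}^{\alpha_e}\xi_e(z_{e,j})=\sum_MM\,\mathsf m_M,$$
where $M$ runs over the monomials in the $\xi_e^{(k)}$ of multidegree $(\alpha_e)$. The coefficients $\mathsf m_M$ are products of monomial symmetric polynomials, and they form a basis of $\Lambda_\pi$. Hence $\ell\mapsto\ell(\Xi)$ identifies the graded dual of $\Lambda_\pi$ with the space of polynomials of multidegree $(\alpha_e)$. Write $\iota(F)=\ell(\Xi)$.

Let $C$ be a saturated chain from $\hat0$ to $u$, and let $\tau$ be an indeterminate. Substitute $(1-\tau t)\xi_e(t)$ for $\xi_e(t)$, for all $e\in C$. For every $\pi'\in\Z^\Pi$, this multiplies the series $\iota(y^{\pi'})(t)$ by $(1-\tau t)^{\pi'(u)}$. So its effect on $\iota(F)$ depends only on $u$. On the other hand, it multiplies $\Xi$ by $\tau^{\pi(u)}D_C(1/\tau)$. Comparing two chains $C,C'$ that end at $u$ and taking the coefficient of $M$, we get
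$$\ell\big((D_C-D_{C'})\,\mathsf m_M\big)=0\quad\text{for all }M.$$
Thus $\ell$ lies in the graded dual of $\cO_\pi$.

Each decomposition $\pi=c_1+\dots+c_n$ into nonzero admissible columns defines a graded homomorphism
$$\theta:\cO_\pi\to K[z_1,\dots,z_n],\qquad Q_u\mapsto\prod_j(t-z_j)^{c_j(u)}.$$
Every $K$-point of $\cO_\pi$ factors through one of these finitely many maps. Indeed, for each $z\in K$ the orders of vanishing of the $Q_u$ at $z$ form a pattern, which is a sum of columns. By Lemma \ref{lem:reduced}, the maps $\theta$ are jointly injective.

Dualizing in each degree, $\ell$ is a linear combination of the functionals $[z_1^{k_1}\cdots z_n^{k_n}]\circ\theta$. Since $\theta(\Xi)=\prod_j\iota(y^{c_j})(z_j)$, such a functional sends $\Xi$ to $\iota\big(\prod_j\bp^{k_j}y^{c_j}\big)$. The lemma follows because $\iota$ is injective.
\end{proof}

\section{Proof of Lemma \ref{lem:reduced}}\label{sec:reduced}

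\subsection{Closed walks}
Fix $h\geq1$ and $n\geq0$. A \emph{flag of shape} $\lambda\in\Z^h$ is a sequence of monic polynomials $Q_0,Q_1,\dots,Q_h,Q_{h+1}=1$ with
$$\deg Q_0=n,\qquad\deg Q_l=\lambda_l\ \ (1\leq l\leq h),\qquad Q_{l+1}\mid Q_l\ \ (0\leq l\leq h).$$
Flags exist only if $n\geq\lambda_1\geq\dots\geq\lambda_h\geq0$.

A \emph{closed walk} $\omega$ is a cyclic sequence of points of $\Z^h$ in which each move raises or lowers one coordinate by one. A single point is a walk of length zero. Let $R(\omega)$ be the $K$-algebra representing the following data: a flag of the given shape at each place in the walk, such that a move in coordinate $i$ multiplies or divides $Q_i$ by a monic linear polynomial and leaves the other $Q_l$ unchanged. If some shape admits no flag, then $R(\omega)=0$. All the flags have the same $Q_0$, so $R(\omega)$ is an algebra over the polynomial ring $\Lambda$ on the coefficients of $Q_0$.

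The next lemma is a form of the commutation relation of $\mathfrak{gl}_{h+1}$, known for webs as the square switch \cite{QR}. We give a direct proof.

\begin{lemma}\label{lem:switch}
Suppose that $\omega$ has a move raising coordinate $i$, followed by a move lowering coordinate $j$. Let $\omega'$ be obtained by exchanging these moves.
\begin{enumerate}
\item If $i\neq j$, then $R(\omega)\cong R(\omega')$ as $\Lambda$-algebras.
\item If $i=j$, let $\omega''$ be obtained by deleting both moves. Then there are $a,b\geq0$ and an isomorphism of $\Lambda$-modules
$$R(\omega)\oplus R(\omega'')^{\oplus b}\cong R(\omega')\oplus R(\omega'')^{\oplus a}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ and $Q'$ be the flags before and after the two moves.

(1) For either order of the moves, $Q$ and $Q'$ agree outside $i,j$, and we have $Q_i\mid Q_i'$ and $Q_j'\mid Q_j$. The intermediate sequence consists of the larger of $Q_l,Q_l'$ for each $l$ in the case of $\omega$, and of the smaller in the case of $\omega'$. Both sequences are automatically flags. So the two rings represent the same functor.

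(2) Now $Q$ and $Q'$ have the same shape. We may assume that this shape admits a flag, since otherwise all three rings vanish. Let $R_0$ represent the data along the remaining moves, from $Q'$ around to $Q$, subject to $Q_l=Q'_l$ for $l\neq i$. Put
$$A=Q_{i-1}/Q_i,\qquad B=Q_i/Q_{i+1},\qquad a=\deg A,\qquad b=\deg B,$$
and define $A',B'$ in the same way from $Q'$. Then $AB=A'B'$.

Let $R_1$ be the quotient of $R_0[z,z']$ by the coefficients of $(t-z)B-(t-z')B'$. In $R_1[t]$ we also have $(t-z')A=(t-z)A'$. Evaluating these two identities at $t=z'$ and $t=z$ respectively gives
\begin{equation}\label{eq:kill}
(z-z')B(z')=0,\qquad(z-z')A(z)=0.
\end{equation}
The intermediate polynomial is $(t-z)Q_i$ for $\omega$, and $Q_i/(t-z')$ for $\omega'$. Moreover, $z=z'$ forces $Q_i=Q_i'$. Hence, with $R''=R(\omega'')$,
$$R(\omega)=R_1/(A(z)),\qquad R(\omega')=R_1/(B(z')),\qquad R_1/(z-z')=R''[z].$$

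Let $R_2=R_1/(A(z)B(z'))$. By \eqref{eq:kill}, multiplication by $A(z)$ induces a $\Lambda$-linear map
$$R''[z]/(B(z))=R_2/(z-z',B(z'))\longrightarrow R_2,$$
whose cokernel is $R(\omega)$. Its composite with
$$R_2\longrightarrow R_2/(z-z')=R''[z]/(A(z)B(z))$$
is again multiplication by $A(z)$. Since $A$ is monic, this composite is injective with cokernel $R''[z]/(A(z))$, which is free over $R''$. So the composite is split injective, and therefore so is the first map. Thus $R_2\cong R(\omega)\oplus(R'')^{\oplus b}$.

Exchanging the roles of $A(z)$ and $B(z')$ gives $R_2\cong R(\omega')\oplus(R'')^{\oplus a}$.
\end{proof}

\begin{lemma}\label{lem:walk}
For every closed walk $\omega$, the ring $R(\omega)$ is torsion free over $\Lambda$ and reduced.
\end{lemma}

\begin{proof}
We prove torsion freeness by induction on the length. In length zero, $R(\omega)$ is either zero or the polynomial ring on the coefficients of the quotients $Q_l/Q_{l+1}$, which contains $\Lambda$.

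Suppose that the length is positive. By Lemma \ref{lem:switch} and induction, exchanging an adjacent raising and lowering move does not affect whether $R(\omega)$ is torsion free. Choose a starting shape $\lambda$, and let $\beta\neq0$ be the sum of the raising moves. Reorder the moves so that all raising moves come first. The new walk passes through $\lambda+\beta$. Start there and reorder again, to get a walk through $\lambda+2\beta$. Continuing, we reach a walk through a shape that admits no flag. Its ring is zero, hence torsion free.

Let $L=K(z_1,\dots,z_n)$, and embed $\Lambda$ in $L$ by $Q_0=\prod(t-z_i)$. Then $R(\omega)$ embeds in $R(\omega)\otimes_\Lambda L$. Over a local $L$-algebra, every monic divisor of $\prod(t-z_i)$ is a subproduct, because the differences $z_i-z_j$ are units. Hence $R(\omega)\otimes_\Lambda L$ is a finite product of copies of $L$, and $R(\omega)$ is reduced.
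\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reduced}]
Take $h=\max_vh_v$ and $n=\sum_s\pi(s,1)$, and put $Q_{(s,l)}=1$ for $(s,l)\notin\Pi$. For each step of the circle, join the partitions at $s^-$ and $s^+$ by raising coordinate $h$ to its final value, then coordinate $h-1$, and so on. Traversing these paths forwards for $a$-steps and backwards for $b$-steps gives a closed walk $\omega$.

The flags of $R(\omega)$ at the positions $s$ provide polynomials $Q_{(s,l)}$ with $Q_{(s^-,l)}\mid Q_{(s^+,l)}$. The intermediate flag in which exactly the coordinates beyond $l$ have been raised shows that $Q_{(s^+,l+1)}\mid Q_{(s^-,l)}$. We obtain a homomorphism $\cO_\pi\to R(\omega)$.

Let $\cO'$ be obtained from $\cO_\pi$ by adjoining an ordered factorization into monic linear factors of each quotient $Q_{(s^+,l)}/Q_{(s^-,l)}$. It is a free $\cO_\pi$-module of positive rank. These factorizations, together with $Q_0=\prod_sQ_{(s,1)}$, define flags along $\omega$, because
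$$Q_{(s^+,l+1)}\mid Q_{(s^-,l)}\mid Q_{(s^+,l)}\mid Q_{(s^-,l-1)},$$
where the last term is read as $Q_0$ when $l=1$. This gives a homomorphism $R(\omega)\to\cO'$. The composite $\cO_\pi\to R(\omega)\to\cO'$ is the natural inclusion. Hence $\cO_\pi$ is a subring of $R(\omega)$, which is reduced by Lemma \ref{lem:walk}.
\end{proof}

\end{document}
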